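\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Long-Time Solution of Innovation Dynamics with Misperceived Fitness:
Acceleration Criterion, Multifractality, and Freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a selection-mutation model of innovation in which companies imitate
technologies according to a misperceived fitness. We solve it at large times for every
bounded bias of perception, without any smallness or regularity assumption. The
distribution of technologies is an accelerating Gaussian times a time-independent profile,
whose logarithm is the half-integral of the bias plus a bounded term. This yields a
criterion for accelerated innovation in terms of the bias alone. The covariance of error
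and fitness is asymptotically negligible, and its sign can point in the wrong direction.
\par
If the errors are independent but persistent, the Gaussian limit law fails for any nonzero
error strength. Below an explicit threshold it is replaced by a Gaussian multiplicative
chaos, and the innovation speed remains random at leading order. At the threshold, the
diversity of technologies undergoes a freezing transition.
\end{abstract}
\maketitle

{\em Introduction.}
Helbing, Treiber, and Saam \cite{HTS} have described technological progress by a population
of companies which mutate their technologies at random and copy those that appear more
successful. Their main result expresses the innovation speed by the variance of the fitness
plus its covariance with the error of assessment. They inferred that errors accelerate
innovation if this covariance is positive, and that errors independent of the fitness are
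neutral. However, the variance itself responds to the errors, and the equation that
determines it was left unsolved.
\par
In biology, this equation is known as the replicator-mutator equation \cite{TLK}. For a
strictly linear fitness, Biktashev \cite{Bik} proved a Gaussian limit law, which Alfaro and
Carles sharpened by means of an explicit solution \cite{AC1}. The long-time behavior is
also known for quadratic \cite{AC2} and confining \cite{AV} fitness functions, and
probabilistic representations exist more generally \cite{BoLiao}. Random landscapes without
a gradient lead to the parabolic Anderson model \cite{Ebeling,Koenig}. We are not aware of
a long-time solution for a fitness gradient with an irregular perturbation, which is what
misperception produces. In this case there is neither a ground state nor an explicit
propagator, and a perturbation of size $B$ can change the weight of a lineage by a factor
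$\e^{\pm Bt}$.
\par
In this paper, we derive that solution for all bounded perturbations, see Eq.~(\ref{main}).
It determines when misperception accelerates innovation, see Eq.~(\ref{crit}). For random
errors, it leads to the non-Gaussian limit law (\ref{law}) and to the transition
(\ref{freeze}).
\par
Some ingredients have precursors. The half-integral has the form of a first-order WKB
correction. Disorder in a constant field is known to be marginal in spectral theory
\cite{DSS}, and logarithmic correlations arise for the stochastic Airy function \cite{LP}.
Freezing in logarithmically correlated potentials is described in Ref.~\cite{CLD}, and the
random measure that turns out to be our limit was studied with replicas in Ref.~\cite{FLR}.
There, the correlated potential is an input, while here the dynamics generates it from
independent errors.

{\em Formulation of the Model.}
Let $P(x,t)$ be the density of technologies with fitness $x$, and let $x+\xi$ be the
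perceived fitness. In Ref.~\cite{HTS}, a technology perceived as $z+\zeta$ is copied at the
rate $\lambda P(z,t)\max(z+\zeta-x-\xi,0)$, and mutations cause diffusion with coefficient
$D$. Since $\max(r,0)-\max(-r,0)=r$, only the {\em bias} $b(x)$, i.e. the mean error at
fitness $x$, survives in the master equation:
\begin{equation}
 \frac{\partial P}{\partial t}=\lambda P\,[x+b(x)-\langle x+b\rangle_t]
 +D\frac{\partial^2P}{\partial x^2}\,. \label{model}
\end{equation}
The identity of Ref.~\cite{HTS} is its first moment,
\begin{equation}
 \frac{d\langle x\rangle_t}{dt}=\lambda\,[\Var_t(x)+\Cov_t(x,b)]\,. \label{hts}
\end{equation}
We assume that $b$ is measurable with $|b|\le B$ for some $B>0$, and that the initial
distribution has bounded support. An additional linear bias $\kappa x$ with $\kappa>-1$ is
covered by the substitutions $\lambda\to(1+\kappa)\lambda$ and $b\to b/(1+\kappa)$.
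Measuring fitness in units of $(D/\lambda)^{1/3}$ and time in units of
$(\lambda^2D)^{-1/3}$, we set $\lambda=D=1$.
\par
As usual, $P=u/\int dx\,u$, where $u$ is the Feynman-Kac solution of
$\partial_tu=\partial_x^2u+(x+b)u$. We denote its propagator by $K(x,t|z)$. For $b=0$, it
is \cite{AC1}
\begin{equation}
 K_0=\frac{\e^{tz+t^3/3}}{\sqrt{4\pi t}}\,\e^{-v^2t/4}\,,\qquad
 v=\frac{x-z-t^2}{t}\,. \label{K0}
\end{equation}
The linear part of the potential only shifts the mean of the Gaussian paths by $s(t-s)$.
Following the paths backwards from $x$, we therefore have
\begin{equation}
 \frac{K}{K_0}=\E\exp\!\int_0^t\!ds\,b(x-Y_s)\,,\quad Y_s=vs+s^2+\beta_s\,. \label{FK}
\end{equation}
Here, $\E$ is the expectation and $\beta$ a Brownian bridge with variance $2s(t-s)/t$. It
obeys $d\beta_s=-\beta_s\,ds/(t-s)+dW_s$, where $W$ is a Brownian motion with variance
$2s$. For the process $Y$ we also admit $t=\infty$, which means $\beta=W$.

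{\em Solution for Large Times.}
The parabola $y=s^2$ spends the time $k(y)\,dy$ in an interval $dy$, where
$k(y)=1/(2\sqrt y)$ for $y>0$ and $k(y)=0$ otherwise. We fix $x$, write
$\tilde b(y)=b(x-y)$, and subtract this classical contribution:
\begin{equation}
 \Delta_s=\int_0^s\!dr\,\tilde b(Y_r)-\int_0^{Y_s}\!dy\,\tilde b(y)k(y)\,. \label{Delta}
\end{equation}
Because $Y_t=x-z$, Eq.~(\ref{FK}) becomes
\begin{equation}
 \frac{K}{K_0}=\e^{I_z(x)}\,\E\,\e^{\Delta_t}\,,\quad
 I_z(x)=\int_z^\infty\!\!dy\,b(y)k(x-y)\,. \label{split}
\end{equation}
The key point is that $\Delta_s$ is of order one and is essentially determined by the first
few time units. More precisely, for $|v|\le V$, $1\le t\le\infty$, and finite
$0\le T\le s\le t$, we will show
\begin{equation}
 \E\,\e^{\pm2\Delta_s}\le C\,,\qquad \E(\Delta_s-\Delta_T)^2\le\frac{C}{1+T}\,.
 \label{key}
\end{equation}
The constants $C$ may change from line to line, but depend only on $B$ and $V$.
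\par
For this, we use a corrector, as in homogenization theory. With
$c(y)=2\sqrt{\max(y,1)}$, let
\begin{equation}
 \psi(y)=\int_{-\infty}^y\!dr\,\tilde b(r)\exp\Big(-\!\int_r^y\!dr'\,c(r')\Big)\,,
\end{equation}
so that $\psi'+c\psi=\tilde b$. The function $1/c$ solves the same equation with the
right-hand side $1+(1/c)'\ge3/4$. Hence, $|\psi|\le2B/c$, and $\psi$ is Lipschitz
continuous. It\^o's formula for $\int_0^{Y_s}dy\,\psi(y)$ now gives
\begin{eqnarray}
 \Delta_s&=&\rho(Y_s)-\int_0^s\psi(Y_r)\,dW_r \nonumber\\
 &+&\int_0^s\!dr\,\psi(Y_r)\Big[c(Y_r)-v-2r+\frac{\beta_r}{t-r}\Big]\,,\quad \label{ito}
\end{eqnarray}
where $\rho(y)=\int_0^ydr\,(\psi-\tilde bk)$. For $r\ge1$, the integrand of $\rho$ equals
$-\psi'/c$. Partial integration thus yields $|\rho(y)-\rho(\infty)|\le C/y$ for $y\ge1$.
For all $y$, we have $|\rho(y)|\le C(1+y^-)$ with $y^-=\max(-y,0)$.
\par
Let $\tau$ be the smallest number $\ge2+4V$ such that $Y_r\ge r^2/2$ whenever
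$\tau<r\le t$. If $\tau>s\ge2+4V$, then $-\beta_r/r>s/4$ for some $r>s$. As $\beta_r/r$ is
a Brownian motion in the time variable $1/r-1/t$, the reflection principle implies
\begin{equation}
 \mbox{Prob}(\tau>s)\le\e^{-s^3/64}\,. \label{tau}
\end{equation}
For $r\le\tau$, we use $|\psi|\le B$ and $|c\psi|\le2B$. For $r>\tau$, we have
$|\psi(Y_r)|\le C/r$ and
\begin{equation}
 |c(Y_r)-v-2r|=\frac{|4\beta_r-v^2|}{c(Y_r)+v+2r}\le C\,\frac{1+|\beta_r|}{r}\,.
\end{equation}
Consequently, between the times $T$ and $s$, the change of $\rho(Y)$, the quadratic
variation of the stochastic integral, and the last integral in Eq.~(\ref{ito}) are all
bounded in modulus by $C$ times
\begin{equation}
 \frac1{1+T}+H_T+(\tau^2+\tau H_0+Y_s^-+Y_T^-)\,\one_{\tau\ge T}\,, \label{bound}
\end{equation}
where $\one$ is the indicator function and
\begin{equation}
 H_T=\int_T^t\!dr\,\frac{|\beta_r|}{1+r}\Big(\frac1{1+r}+\frac1{t-r}\Big)\,.
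\end{equation}
\par
Let $\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$. From $\|\beta_r\|_p\le C\sqrt{p\,r(t-r)/t}$ and
Minkowski's inequality, we get $\|H_T\|_p\le C\sqrt{p/(1+T)}$ for all $p\ge1$. In
particular, $H_0$ has Gaussian tails. Moreover, $\tau H_0\le\tau^{5/2}+H_0^{5/3}$, and
$\E\,\e^{-\theta Y_s}\le\exp(\theta Vs-\theta s^2+\theta^2s)$ is bounded in $s$ for each
$\theta>0$. Together with Eq.~(\ref{tau}), this shows that every exponential moment of
expression (\ref{bound}) is uniformly bounded. It also shows that its mean square, and the
mean of the quadratic variation, which is at most $C[(1+T)^{-1}+\tau\one_{\tau\ge T}]$,
are $O(1/(1+T))$. The stochastic integral ${\cal M}$ is then controlled by It\^o's
isometry and by $(\E\,\e^{\theta{\cal M}})^2\le\E\,\e^{2\theta^2[{\cal M}]}$, where
$[{\cal M}]$ is its quadratic variation. This proves Eq.~(\ref{key}).
\par
The Cauchy-Schwarz inequality turns Eq.~(\ref{key}) into
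\begin{equation}
 \frac1C\le\E\,\e^{\Delta_s}\le C\,,\quad
 |\E\,\e^{\Delta_s}-\E\,\e^{\Delta_T}|\le\frac{C}{\sqrt{1+T}}\,. \label{cauchy}
\end{equation}
Writing $\E_0$ for the case $v=0$, $t=\infty$, i.e. $Y_s=s^2+W_s$, we can therefore define
\begin{equation}
 \omega(x)=\lim_{T\to\infty}\E_0\,\e^{\Delta_T}\,,\qquad \frac1C\le\omega(x)\le C\,.
 \label{omega}
\end{equation}
This factor is almost local. Let $\omega_L(x)$ be its value when $b$ is set to zero
outside $[x-L,x+L]$, with $L\ge1$. Up to the time $T=\sqrt L/2$, the path $Y$ leaves
$[-L,L]$ with a probability of at most $2\exp(-L^{3/2}/C)$. Equations (\ref{key}) and
(\ref{cauchy}) thus give
\begin{equation}
 |\omega(x)-\omega_L(x)|\le CL^{-1/4}\,. \label{local}
\end{equation}
\par
It remains to compare $\E$ with $\E_0$. On $[0,T]$ with $T\le t/2$, the drifts of $Y$
differ by $v-\beta_r/(t-r)$. By Girsanov's theorem, the relative entropy of the two laws
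is at most $v^2T+T^2/t^2$, and this bounds their squared Hellinger distance. Since
$\e^{\Delta_T}$ has a bounded second moment under both, its two expectations differ by at
most $C(|v|\sqrt T+T/t)$. Choosing $1/T=|v|+t^{-2/3}$ in Eq.~(\ref{cauchy}), we find
\begin{equation}
 K=K_0\,\omega(x)\exp\big[I_z(x)+O(|v|^{1/2}+t^{-1/3})\big] \label{kernel}
\end{equation}
for $t\ge8$ and $|v|\le V$, uniformly in $z$ and $b$.
\par
We now integrate over the initial distribution. Let $t$ be large, $r=x-t^2$,
$V_0=6\sqrt{1+B}$, and $V=V_0+1$. For $|r|>V_0t$, the trivial bounds
$\e^{-Bt}\le K/K_0\le\e^{Bt}$ already imply $P\le\e^{-r^2/(8t)}$. For $|r|\le V_0t$, we
have $v^2t/4=r^2/(4t)+O((1+|r|)/t)$ and $I_z(x)=I(x)+O(1/t)$, where $I=I_0$. Hence, $P$
is proportional to $\Psi(x)\,\e^{-r^2/(4t)}$ up to a factor
$\exp O(|r/t|^{1/2}+t^{-1/3})$, where
\begin{equation}
 \Psi(x)=\omega(x)\,\e^{I(x)}\,,\qquad I(x)=\int_0^x\frac{b(z)\,dz}{2\sqrt{x-z}}\,,
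 \label{Psi}
\end{equation}
and $I(x)=0$ for $x<0$. Integration of $|k(x-z)-k(x'-z)|$ over $z$ shows
$|I(x)-I(x')|\le2B\sqrt{|x-x'|}$. Comparing with the interval $|r|\le1$, we obtain
$P\le C\exp[2B\sqrt{|r|}-r^2/(4t)]$ for $|r|\le V_0t$. Altogether,
\begin{equation}
 P(x,t)\le C\e^{-r^2/(8t)}\quad\mbox{for }|r|\ge r_t=(16Bt)^{2/3}\,. \label{tail}
\end{equation}
The same bound holds for the normalized function $\Psi\,\e^{-r^2/(4t)}$. For both, the
region $|r|\ge r_t$ contributes only $O(\exp(-t^{1/3}/C))$ to any fixed moment.
\par
We thus arrive at our main result. For every measurable bias with $|b|\le B$, uniformly
for $|x-t^2|\le r_t$,
\begin{equation}
 P(x,t)=\frac{\Psi(x)}{Z_t(t^2)}\,\e^{-(x-t^2)^2/(4t)}\,\big[1+O(t^{-1/6})\big]\,,
 \label{main}
\end{equation}
where
\begin{equation}
 Z_t(m)=\int dx\,\Psi(x)\,\e^{-(x-m)^2/(4t)}\,.
\end{equation}
The error constant depends only on $B$ and the initial support. For $b=0$, we have
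$\Psi=1$ and recover the Gaussian law \cite{Bik,AC1}. In general, the Gaussian moves
across a fixed profile $\Psi$, which retains the errors made on long-abandoned
technologies with a weight $(x-z)^{-1/2}$.

{\em Condition for Accelerated Innovation.}
Equation (\ref{tail}) gives $\langle(x-t^2)^2\rangle_t\le r_t^2+o(1)$. With
$|\Cov_t(x,b)|\le B\sqrt{\Var_t(x)}$, it follows that
\begin{equation}
 \langle x\rangle_t=t^2+O(t^{2/3})\,,\qquad \Cov_t(x,b)=O(t^{2/3})\,. \label{mean}
\end{equation}
In the original units, a bias $\kappa x+O(1)$ with $\kappa>-1$ therefore leads to
$\langle x\rangle_t=(1+\kappa)\lambda Dt^2+O(t^{2/3})$. It raises the coefficient of
$t^2$ if and only if $\kappa>0$.
\par
The bounded part can nevertheless change the momentary speed at leading order. Let
$A(t)=(2t)^{-1}d\langle x\rangle_t/dt$, which equals $1+O(1/t)$ without errors. As
$\Var_t(x)=\min_m\langle(x-m)^2\rangle_t$, the variance inherits the relative error of
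Eq.~(\ref{main}). Equations (\ref{hts}), (\ref{tail}), and (\ref{mean}) then yield
\begin{eqnarray}
 A(t)&=&\big[1+O(t^{-1/6})\big]
 \Big[1+2t\,\frac{\partial^2\ln Z_t}{\partial m^2}\Big]_{m=t^2}\nonumber\\
 &&+\;O(t^{-1/3})\,. \label{crit}
\end{eqnarray}
Up to these vanishing corrections, {\em misperception accelerates innovation exactly when
the smoothed profile $Z_t(m)$ is logarithmically convex at $m=t^2$.} The whole effect
comes from the variance in Eq.~(\ref{hts}).
\par
For example, let $b(x)=B\,\one_{x>x_0}$. The better technologies are overestimated, and
$\Cov_t(x,b)>0$ for all $t>0$. At the time $t=\sqrt{x_0}$, the exponent in
Eq.~(\ref{main}) is $B\sqrt{\max(r,0)}-r^2/(4t)$. It has a unique maximum at
$r=(Bt)^{2/3}$, with a height of order $t^{1/3}$ and the curvature $-3/(4t)$. By
Eq.~(\ref{local}), $\omega$ is asymptotically constant near this point. Since
Eq.~(\ref{main}) is uniform in $b$, Laplace's method gives
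\begin{equation}
 \langle x\rangle_t-t^2\sim(Bt)^{2/3}\,,\qquad A(t)\to2/3
\end{equation}
for $x_0\to\infty$. So the exponent in the uniform bound (\ref{mean}) on
$\langle x\rangle_t$ is optimal. Moreover, innovation can be slower by one third although
the covariance is positive.
\par
One may also ask which biases keep $\langle x\rangle_t$ itself at or above its error-free
value for all times and all initial distributions. Among continuous biases of at most
linear growth, these are exactly the nondecreasing ones, by a standard correlation
argument. For the bias $\theta b$, the derivative $\partial_\theta\langle x\rangle_t$ is
the covariance of the endpoint of a Feynman-Kac path and the time integral of $b$ along
it. The time-discretized path density is log-supermodular, so the FKG inequality
\cite{FKG} makes this covariance nonnegative for nondecreasing $b$. This persists in the
continuum limit by dominated convergence. Conversely, if $b(x_1)>b(x_2)$ for some
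$x_1<x_2$, a start from these two points falls behind at small times, by Eq.~(\ref{hts}).

{\em Random Persistent Errors.}
The neutrality of independent errors found in Ref.~\cite{HTS} concerns errors that are
drawn anew at each assessment, so that $b$ is constant. Let us now draw them once for each
class of technologies, like a reputation. We set $b(x)=\eta_j$ on the cell
$ja\le x<(j+1)a$, where the $\eta_j$ are bounded, independent, and identically distributed
with mean zero and variance $\sigma^2>0$. The law of the error is still the same for all
$x$. From now on, $\E$ averages over the errors, and constants may depend on their law
and on $a$. We define
\begin{equation}
 \gamma=\frac{\sigma\sqrt a}{2}\,,\qquad N=\sqrt{2t}\,,\qquad y=\frac{x-t^2}{N}\,.
\end{equation}
In the original units, $\gamma^2=\lambda a\sigma^2/(4D)$.
\par
The continuum analogue of $I/\gamma$ is the Gaussian field
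\begin{equation}
 X(y)=2\int{\cal W}(dz)\,\big[k(y-z)-k(-z)\one_{z<-1}\big]\,,
\end{equation}
where ${\cal W}$ is standard white noise. For $y,y'>z_0$, its part
$2\int_{z>z_0}{\cal W}(dz)\,k(y-z)$ has the covariance
\begin{equation}
 -\ln|y-y'|+2\ln\big(\sqrt{y-z_0}+\sqrt{y'-z_0}\,\big)\,, \label{cov}
\end{equation}
and the rest is smooth. We use the following known facts \cite{Kahane,RV,Ber}. Let a
centered Gaussian field on a compact interval have the covariance $-\ln|y-y'|$ plus a
continuous function, let $X_\epsilon$ be its mollification on the scale $\epsilon$, and
let $\gamma^2<2$. Then the measures
$\epsilon^{\gamma^2/2}\e^{\gamma X_\epsilon(y)}dy$ converge weakly in probability, and
the masses of intervals converge in $L^1$. The limit, called Gaussian multiplicative
chaos, almost surely gives positive mass to every interval, and its total mass has finite
moments of the orders $0<p<2/\gamma^2$. We denote the chaos of $X$ by $\mu$.
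\par
Let $\gamma^2<2$. Our field $I$ is not Gaussian, and it is correlated with $\omega$. We
therefore prove the convergence to $\mu$ directly, by a moment recursion in the spirit of
Kahane and Peyri\`ere \cite{KP} (see Ref.~\cite{Jun} for other non-Gaussian fields). By
the cumulant expansion, a cell at the distance $r\ge a$ to the left of $x$ contributes
\begin{equation}
 \frac{q^2\gamma^2}{2}\int_{\rm cell}\frac{dz}{x-z}+O(r^{-3/2}) \label{cum}
\end{equation}
to $\ln\E\,\e^{qI(x)}$. The error terms are summable.
\par
We fix $L$ and $1<p<\min(2,2/\gamma^2)$. For a multiple $n\ge L$ of $a$, consider the
blocks $J_i=[in,(i+1)n)$ with $1\le i<M$. On $J_i$, we split $I=I_i^-+I_i^+$ into the
contributions of the cells to the left and to the right of $(i-1)n$, and we set
$w=\omega_L\,\e^{I_i^+}$. Cells farther than $L$ from $x$ are independent of
$\omega_L(x)$. Hence, Eq.~(\ref{cum}) gives, uniformly for $n\to\infty$,
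\begin{equation}
 \E\,w(x)=[x-(i-1)n]^{\gamma^2/2}\,[h(x)+o(1)]\,, \label{Ew}
\end{equation}
where $h$ is positive, bounded, and $a$-periodic. Furthermore,
\begin{equation}
 \E\sup_{J_i}\e^{pI_i^-}\le CM^{p^2\gamma^2/2}\,. \label{sup}
\end{equation}
Indeed, the supremum is at most the average of $\e^{pI_i^-}(1+pn|\partial_xI_i^-|)$ over
$J_i$, and Eq.~(\ref{cum}) bounds $\E\,\e^{pI_i^-(x)}$ as required. Under the normalized
weight $\e^{pI_i^-(x)}$, the $\eta_j$ stay independent and bounded, with means
$O(r^{-1/2})$. They enter $\partial_xI_i^-$ with coefficients $O(r^{-3/2})$, where
$r\ge n$. So this derivative has a mean and a standard deviation of order $1/n$.
\par
For a deterministic function $f$ with $|f|\le1$, let
\begin{equation}
 G_i=\int_{J_i}dx\,f\,\e^{I_i^-}\,(w-\E w)\,.
\end{equation}
On $J_i$, the factor $w$ depends only on the cells between $(i-1)n$ and $(i+2)n$. Within
each residue class of $i$ modulo 3, the $G_i$ are therefore martingale differences, and
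the von Bahr-Esseen inequality $\E|\sum G_i|^p\le2\sum\E|G_i|^p$ applies \cite{vBE}. With
$\chi=1+\gamma^2/2$ and $Q_n=n^{-\chi}\|\int_n^{2n}dx\,\e^{I}\|_p$, independence,
$\omega_L\le C$, and Eq.~(\ref{sup}) give $\|G_i\|_p\le CM^{p\gamma^2/2}n^\chi Q_n$. Thus,
\begin{equation}
 \Big\|\sum_iG_i\Big\|_p\le C\,(Mn)^\chi M^{-\alpha}Q_n \label{block}
\end{equation}
with $\alpha=(p-1)(1/p-\gamma^2/2)>0$.
\par
The same inequality shows that $Q_n$ is bounded. Replace $\omega_L$ by 1, so that all
multiples $n$ of $a$ are allowed. For $M\ge4$ and a multiple $n'\ge Ma$ of $a$, take
$n=a\lceil2n'/(Ma)\rceil$. Then $n<n'$ and $2n'\le Mn\le3n'$. With $f=\one_{[n',2n']}$,
Eqs.~(\ref{Ew}), (\ref{sup}), and (\ref{block}) give
\begin{equation}
 Q_{n'}\le CM^{-\alpha}Q_n+C_M\,,
\end{equation}
where only $C_M$ depends on $M$. For large $M$, the prefactor is below $1/2$, and
$\sup_nQ_n<\infty$ follows by induction.
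\par
We now turn to the neighborhood of $x=t^2$ and set
\begin{equation}
 \mu_t(dy)=N^{-\gamma^2/2}\,\omega_L(x)\,\e^{I(x)-I_*}\,dy\,,
\end{equation}
where $I_*=\int_0^{t^2-N}dz\,b(z)k(t^2-z)$. In $\ln\E\,\e^{I(x)-I_*}$, the cells within the
distance $2N(1+|y|)$ of $t^2$ contribute at most $(\gamma^2/2)\ln N+C\ln(2+|y|)$. This
follows as in Eq.~(\ref{cum}), because the squared difference of the two nonnegative
kernels is at most the sum of their squares. At larger distances $r$, the kernels differ
by $O(N|y|r^{-3/2})$, which contributes $O(1)$. Hence,
\begin{equation}
 \E\,\mu_t(dy)\le C(2+|y|)^C\,dy\,, \label{first}
\end{equation}
and the same calculation applies to $\mu$.
\par
Let $f(y)$ be continuous with support in $[-R,R]$, and let $0<\delta<1/2$. We move the
origin of the blocks to the cell boundary nearest to $t^2-(R+1)N$ and choose
$n=a\lceil\delta N/a\rceil$ and $M=\lceil(2R+2)/\delta\rceil$. Let $F(x)$ be the
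contribution to $I(x)$ of the cells to the left of this origin. For $|y|\le R$, the
variance of $F'(x)$ is $O(N^{-2})$, and that of $F(t^2)-I_*$ is $O(1)$. So the factors
$\e^{F(x)-F(t^2)}$ and $\e^{F(t^2)-I_*}$ are uniformly bounded in probability.
Conditionally on those cells, the first can be absorbed into $f$, while the second does
not depend on $x$. By Eq.~(\ref{block}), replacing $w$ by $\E w$ therefore changes
$\int f\,d\mu_t$ by an amount that vanishes in probability for $\delta\to0$, uniformly in
large $t$.
\par
After this replacement, only the smooth fields $F+I_i^--I_*$ are random. For fixed
$\delta$, each $\eta_j$ enters them with a coefficient $O(N^{-1/2})$, and their
$y$-derivatives have bounded variance. Lindeberg's theorem and tightness give their joint
convergence in law, in the uniform norm, to $\gamma(X-X_i^+)$. Here,
$X_i^+(y)=2\int_{z>z_i}{\cal W}(dz)\,k(y-z)$ and $z_i=-R-1+(i-1)\delta$. The periodic
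function $h$ averages out. Up to a constant factor, the modified integral thus converges
in law to
\begin{equation}
 \sum_i\int_{z_i+\delta}^{z_i+2\delta}\!\!dy\,f(y)\,(y-z_i)^{\gamma^2/2}\,
 \e^{\gamma(X-X_i^+)(y)}\,. \label{approx}
\end{equation}
\par
On the $i$th block, $\mu$ equals $\e^{\gamma(X-X_i^+)}$ times the chaos of $X_i^+$. The
latter depends only on the noise in $[z_i,z_i+2\delta]$. By Eq.~(\ref{cov}), its mean
density is proportional to $(y-z_i)^{\gamma^2/2}$, and by scaling, its mass has the
$L^p$ norm $C\delta^\chi$. The derivation of Eq.~(\ref{block}) therefore applies to $\mu$
as well. It shows that expression (\ref{approx}) converges in probability to a constant
times $\int f\,d\mu$ for $\delta\to0$. Altogether,
\begin{equation}
 \int f\,d\mu_t\Rightarrow c_L\int f\,d\mu\,, \label{conv}
\end{equation}
where $\Rightarrow$ denotes convergence in law and $c_L>0$ is deterministic. By
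Eq.~(\ref{first}), this extends to continuous $f$ with Gaussian decay. By linearity, it
holds jointly for finitely many $f$.
\par
The constant $c_L$ cancels in Eq.~(\ref{main}), and Eq.~(\ref{local}) lets us send
$L\to\infty$. For $0<\gamma^2<2$, we have therefore proved
\begin{equation}
 \langle g(y)\rangle_t\Rightarrow
 \frac{\int g(y)\,\e^{-y^2/2}\,\mu(dy)}{\int\e^{-y^2/2}\,\mu(dy)}\,, \label{law}
\end{equation}
jointly for continuous functions $g$ of polynomial growth. The limit depends on the errors
only through $\gamma$. By Eqs.~(\ref{hts}) and (\ref{mean}), the acceleration factor
$A(t)$ converges in law to the variance $A_\gamma$ of this random distribution.
\par
Two properties of $A_\gamma$ follow directly. First, $A_\gamma=1+\Phi''(0)$ with
$\Phi(m)=\ln\int\e^{-(y-m)^2/2}\mu(dy)$. A translation changes $X$ in law only by an
additive random constant, so $\Phi'$ is stationary (cf. Ref.~\cite{FLR}). The average of
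the nonnegative stationary process $1+\Phi''$ over $[0,m]$ is $1+[\Phi'(m)-\Phi'(0)]/m$,
which tends to 1 in probability. The ergodic theorem then gives $\E A_\gamma=1$.
\par
Second, every smooth function $g$ of compact support is the half-integral of a
square-integrable function. By the Cameron-Martin theorem, replacing $\mu$ by $\e^{g}\mu$
therefore gives the distribution in Eq.~(\ref{law}) an equivalent law. As $\mu$ charges
every interval, some $g$ from a fixed countable family moves the variance into any
prescribed open subinterval of $(0,\infty)$, by concentrating the weight near two points.
One such $g$ must succeed with positive probability. Hence, $A_\gamma$ falls into every
such interval with positive probability. The limiting speed is unchanged on average, but
arbitrarily weak persistent errors can raise or lower it by any factor.

{\em Freezing of Diversity.}
Let us finally admit all $\gamma>0$. For $q>0$, we consider
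\begin{equation}
 \Xi(q)=\int_{|x-t^2|\le V_0t}\!\!dx\;\e^{q[I(x)-I_*-y^2/2]}\,.
\end{equation}
If $q\gamma<\sqrt2$, Eq.~(\ref{conv}) applies to the errors $q\eta_j$, with $\omega_L$
replaced by 1. It gives $\ln\Xi(q)/\ln N\to1+q^2\gamma^2/2$ in probability. If
$q\gamma\ge\sqrt2$, the convexity of $\ln\Xi$ bounds this ratio asymptotically from below
by the tangent $\sqrt2\,q\gamma$. For the upper bound, note that the exponent varies by at
most $C$ on unit intervals. This implies $\Xi(q)\le C\,\Xi(q')^{q/q'}$ for $q'<q$, and we
let $q'\gamma$ increase to $\sqrt2$. Thus, $\ln\Xi(q)/\ln N$ converges in probability to
\begin{equation}
 \phi(q)=\left\{\begin{array}{ll}1+q^2\gamma^2/2&\mbox{for }q\gamma\le\sqrt2\,,\\[1mm]
 \sqrt2\,q\gamma&\mbox{for }q\gamma\ge\sqrt2\,.\end{array}\right.
\end{equation}
\par
By Eqs.~(\ref{omega}) and (\ref{kernel}), $P$ agrees on this interval with
$\e^{I-I_*-y^2/2}/\Xi(1)$ up to bounded factors, and it is exponentially small outside.
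We obtain the multifractal spectrum
\begin{equation}
 \int dx\,P(x,t)^q=N^{\phi(q)-q\phi(1)+o(1)} \label{multi}
\end{equation}
in probability. The entropy $S(t)=-\int dx\,P\ln P$ lies between the R\'enyi entropies
$(1-q)^{-1}\ln\int dx\,P^q$ for $q>1$ and $q<1$. Since $\phi$ is differentiable,
$S/\ln N\to\phi(1)-\phi'(1)$. In the original units, this means
\begin{equation}
 \frac{S(t)}{\ln t}\to\frac12\max\Big(1-\frac{\lambda a\sigma^2}{8D},\,0\Big)
 \label{freeze}
\end{equation}
in probability. The effective range $\e^{S}$ of coexisting technologies grows like
$\sqrt t$ without errors. It grows with a smaller exponent for any $\sigma>0$, and more
slowly than every power of $t$ once $\lambda a\sigma^2\ge8D$.

{\em Summary.}
We have solved the innovation model of Ref.~\cite{HTS} at large times for any bias that is
the sum of a linear trend $\kappa x$ with $\kappa>-1$ and a bounded function. The trend
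fixes the quadratic growth of the average fitness. The bounded part shifts the average by
at most $O(t^{2/3})$, but it reshapes the distribution through its half-integral. In this
way it changes the innovation speed at leading order, as given by Eq.~(\ref{crit}),
whereas the covariance of error and fitness becomes negligible.
\par
For independent persistent errors, the distribution of technologies is multifractal, and
its diversity freezes at $\lambda a\sigma^2=8D$. Below this threshold, we have identified
the limit law of the distribution and of the innovation speed. At and above it, we have
determined the exponents (\ref{multi}) only. Like the analysis of Ref.~\cite{HTS}, these
results concern infinitely many companies and do not include patents. They show that
frequent imitation and weak mutation allow lasting misjudgments to concentrate an industry
on a small part of the accessible technologies, even if these misjudgments have no
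systematic relation to fitness.

\begin{thebibliography}{99}
\bibitem{HTS} D. Helbing, M. Treiber, and N. J. Saam, Phys. Rev. E {\bf 71}, 067101
(2005); arXiv:cond-mat/0501217.
\bibitem{TLK} L. S. Tsimring, H. Levine, and D. A. Kessler, Phys. Rev. Lett. {\bf 76},
4440 (1996).
\bibitem{Bik} V. N. Biktashev, J. Math. Biol. {\bf 68}, 1225 (2014).
\bibitem{AC1} M. Alfaro and R. Carles, SIAM J. Appl. Math. {\bf 74}, 1919 (2014).
\bibitem{AC2} M. Alfaro and R. Carles, Proc. Am. Math. Soc. {\bf 145}, 5315 (2017).
\bibitem{AV} M. Alfaro and M. Veruete, arXiv:1802.00501.
\bibitem{BoLiao} L. Bo and H. Liao, arXiv:2003.05143.
\bibitem{Ebeling} W. Ebeling, A. Engel, B. Esser, and R. Feistel, J. Stat. Phys.
{\bf 37}, 369 (1984).
\bibitem{Koenig} W. K\"onig, {\em The Parabolic Anderson Model} (Birkh\"auser, 2016).
\bibitem{DSS} F. Delyon, B. Simon, and B. Souillard, Phys. Rev. Lett. {\bf 52}, 2187
(1984).
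\bibitem{LP} G. Lambert and E. Paquette, arXiv:2009.05003.
\bibitem{CLD} D. Carpentier and P. Le Doussal, Phys. Rev. E {\bf 63}, 026110 (2001).
\bibitem{FLR} Y. V. Fyodorov, P. Le Doussal, and A. Rosso, Europhys. Lett. {\bf 90},
60004 (2010).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys.
{\bf 22}, 89 (1971); for densities, S. Karlin and Y. Rinott, J. Multivariate Anal.
{\bf 10}, 467 (1980).
\bibitem{Kahane} J.-P. Kahane, Ann. Sci. Math. Qu\'ebec {\bf 9}, 105 (1985).
\bibitem{RV} R. Rhodes and V. Vargas, Probab. Surv. {\bf 11}, 315 (2014).
\bibitem{Ber} N. Berestycki, Electron. Commun. Probab. {\bf 22}, no. 27 (2017),
Theorem 1.1.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, Adv. Math. {\bf 22}, 131 (1976).
\bibitem{Jun} J. Junnila, Int. Math. Res. Not. {\bf 2020}, 6169 (2020).
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Stat. {\bf 36}, 299 (1965).
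\end{thebibliography}
\end{document}
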